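\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Main}{Theorem}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lk}{lk}
\def\ZZ{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\G{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\sq{\mathrm{sq}}

\begin{document}

\title{Symbolic powers of monomial ideals with linear powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02; Secondary 05E40, 05B35}
\keywords{Symbolic power, regularity, linear powers, componentwise linear, polymatroidal ideal}

\begin{abstract}
Ficarra and Moradi asked whether the symbolic powers of a monomial ideal $I$
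with linear powers are componentwise linear and satisfy
$\reg I^{(k)}=\reg I^k$. For each of the two properties we determine all degrees
$d\ge2$ and exponents $k\ge2$ for which the answer is positive. The equality
always holds if and only if $d=2$, and it always holds for squarefree ideals if
and only if $d=2$ or $(d,k)=(3,2)$. For $d\ge3$, the regularity of $I^{(k)}$ is
not bounded in terms of $d$ and $k$, while on squarefree ideals its maximum has
order exactly $k^{d-1}$. We also prove that symbolic powers of polymatroidal
ideals with the strong exchange property are componentwise linear, and we
classify the matroidal ideals of degree three whose symbolic powers are all
componentwise linear.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A basic problem about symbolic powers is to decide how much of the homological
behaviour of the ordinary powers they retain. Let $S=K[x_1,\dots,x_n]$ be a
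polynomial ring over a field and let $I\subset S$ be a monomial ideal. Its
symbolic powers are the ideals
\[
I^{(k)}=\bigcap_{P\in\Ass(I)}(I^kS_P\cap S).
\]
For edge ideals, Minh's conjecture $\reg I^{(k)}=\reg I^k$ has recently been
proved \cite{CH,DM}. For general squarefree ideals the two regularities can be
far apart. See \cite{HT,DHNT}, and the examples of Swanson and Yassemi reported
in \cite{Disc}.

Ordinary powers behave best when $I$ has \emph{linear powers}, that is, when
every $I^k$ has a linear resolution. Polymatroidal ideals have this property.
Ficarra and Moradi \cite{FM} conjectured that a polymatroidal ideal satisfies
$\reg I^{(k)}=\reg I^k$ (Conjecture~A) and that $I^{(k)}$ is componentwise
linear (Conjecture~B). They verified both statements for seven families
\cite[Theorem 6.7]{FM}, and they posed the general problem.\medskip

\noindent\textbf{Question D} (\cite{FM}). \textit{Do the conclusions of
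Conjectures A and B hold for every monomial ideal with linear powers?}\medskip

Ahmed and Namiq \cite{AN2} proved Conjecture~A, and they disproved Conjecture~B
for $k=2$ using the graphic matroid $M(K_4)$. For an edge ideal with linear
resolution, they showed that $\reg I^{(k)}=2k$ and that $I^{(k)}$ need not be
componentwise linear when $k\ge4$ \cite{AN1}. The second symbolic power of such
an ideal is componentwise linear \cite{FMR}. The regularity equality also holds
for complementary edge ideals with linear powers \cite{FMM,HK}. To our knowledge,
no ideal with linear powers was known to violate it.

We answer Question~D in every degree and for every exponent. Let $\LL_d$ be the
class of monomial ideals generated in degree $d$, in any number of variables,
that have linear powers. Let $\LL_d^{\sq}$ consist of its squarefree members.
The cases $d=1$ and $k=1$ are trivial.

\begin{Main}\label{main1}
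Let $d,k\ge2$.
\begin{enumerate}
\item[(a)] $\reg I^{(k)}=\reg I^k$ for all $I\in\LL_d$ if and only if $d=2$.
\item[(b)] $\reg I^{(k)}=\reg I^k$ for all $I\in\LL_d^{\sq}$ if and only if
$d=2$ or $(d,k)=(3,2)$.
\item[(c)] $I^{(k)}$ is componentwise linear for all $I\in\LL_d^{\sq}$ if and
only if $d=2$ and $k\le3$. There is always some $I\in\LL_d$ for which $I^{(k)}$
is not componentwise linear.
\end{enumerate}
In each negative case there is a counterexample all of whose powers have linear
quotients.
\end{Main}

Since $\reg I^k=dk$ on $\LL_d$, the next theorem measures how badly the equality
can fail.

\begin{Main}\label{main2}
Let $d\ge3$ and $k\ge2$. Then $\reg I^{(k)}$ is unbounded on $\LL_d$, whereas
\[
\Bigl(\frac{k}{d-1}\Bigr)^{d-1}\ \le\ \max_{I\in\LL_d^{\sq}}\reg I^{(k)}\ \le\ (d+1)(dk)^{d-1}.
\]
\end{Main}

We also enlarge the list of families in \cite[Theorem 6.7]{FM}, and we locate
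the failure of Conjecture~B among matroids of rank three.

\begin{Main}\label{main3}
Conjecture~B holds for polymatroidal ideals with the strong exchange property,
and for matroidal ideals in at most five variables. It holds for a matroidal
ideal of degree three if and only if the matroid has no restriction isomorphic
to $M(K_4)$, $\mathcal{W}^3$ or $Q_6$.
\end{Main}

In Section~\ref{sec1} we bound the regularity of a monomial ideal by the cost of
testing membership in it. This gives a bound for $\reg I^{(k)}$ that holds for
every squarefree ideal and does not involve the number of variables.
Section~\ref{sec2} treats the positive cases of Theorem~\ref{main1}, and
Section~\ref{sec3} constructs the counterexamples to the regularity equality.
Theorem~\ref{main3} is proved in Section~\ref{sec4}. In Section~\ref{sec5} we
complete the proofs of Theorems~\ref{main1} and~\ref{main2}.

\section{Regularity bounds from membership tests}\label{sec1}

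The aim of this section is Theorem~\ref{thm:upper}. We first fix notation.

We write $\G(I)$ for the set of minimal monomial generators of $I$ and
$\omega(I)$ for their largest degree. We put $\reg S=0$, $\reg 0=-\infty$ and
$u:v=u/\gcd(u,v)$. For $F\subseteq[n]$ we put $x_F=\prod_{i\in F}x_i$ and
$P_F=(x_i:i\in F)$, and $u(F)$ is the degree of the monomial $u$ in these
variables. For a monomial prime $P$, the ideal $I(P)\subseteq S$ is obtained from
$I$ by setting the variables outside $P$ equal to $1$. Thus
$I^{(k)}=\bigcap_{P\in\Ass(I)}I(P)^k$. If $I$ is squarefree, then $u\in I^{(k)}$
if and only if $u(T)\ge k$ for every \emph{cover} $T$, that is, for every $T$
with $I\subseteq P_T$.

We use the following known facts.
\begin{enumerate}
\item[(F1)] If $I$ has a linear resolution, then so does the ideal generated by
the elements of $\G(I)$ dividing a given monomial \cite[Lemma 4.4]{HHZ}.
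\item[(F2)] If $I$ has a linear resolution and $u\in\G(I)$, then
$(\G(I)\setminus\{u\}):u$ is generated by variables, because the syzygies of $I$
are linear.
\item[(F3)] $(uI)^{(k)}=u^kI^{(k)}$ for every monomial $u$, and
$\reg I^{(k)}\ge k\,\omega(I)$ if $I$ is squarefree
\cite[Proposition 6.3 and Theorem 1.2]{FM}.
\item[(F4)] All powers of a quadratic monomial ideal with linear resolution have
linear quotients \cite[Theorems 10.1.9 and 10.2.5]{HH}.
\end{enumerate}

For finitely generated $\ZZ_{\ge0}^n$-graded modules $M$ and $N$, let
$M\circ N=\bigoplus_{\bf a}M_{\bf a}\otimes_KN_{\bf a}$, with each variable
acting on both factors. The next lemma refines the inequalities of Kalai and
Meshulam \cite{KM} and Herzog \cite{He} for sums and intersections.

\begin{Lemma}\label{lem:had}
We have $\reg(M\circ N)\le\reg M+\reg N$. Moreover, for nonzero monomial ideals
$J,L$ and a monomial $u$:
\begin{enumerate}
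\item[(a)] $\reg(J:u)\le\reg J$;
\item[(b)] $\reg S/(J+L)\le\reg S/J+\reg S/L$;
\item[(c)] $\reg J\le\max\{\reg(J+L),\ \reg L+\max_{g\in\G(L)}\reg(J:g)\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For ${\bf b}\ge0$ define $M[{\bf b}]$ by $M[{\bf b}]_{\bf a}=M_{{\bf a}+{\bf b}}$
for ${\bf a}\ge0$. This functor is exact, and it sends $S(-{\bf c})$ to
$S(-({\bf c}-{\bf b})_+)$. Hence $\reg M[{\bf b}]\le\reg M$. Since
$J[{\bf b}]=J:{\bf x^b}$, we get (a).

Apply the exact functor $M\circ-$ to the minimal multigraded resolution of $N$. A
summand $S(-{\bf b})$ in homological degree $i$ becomes $M[{\bf b}](-{\bf b})$.
Here $|{\bf b}|\le\reg N+i$, and ${\bf b}\ge{\bf g}$ for the degree ${\bf g}$ of
some minimal generator of $N$. Therefore
\[
\reg(M\circ N)\le\reg N+\max_{\bf g}\reg M[{\bf g}]\le\reg N+\reg M.
\]
Now (b) follows from $(S/J)\circ(S/L)=S/(J+L)$. Part (c) follows from
$J\circ L=J\cap L$ and the exact sequence $0\to J\cap L\to J\oplus L\to J+L\to0$.
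\end{proof}

A \emph{test} for a monomial ideal $J$ is a finite decision tree that examines an
unknown monomial $w$. It keeps a known divisor $u$ of $w$, initially $u=1$. At
each step it chooses a divisor $v$ of $u$ and a nonzero monomial ideal $L$,
depending on the earlier answers, and asks whether $w/v\in L$. This question
\emph{costs} $\reg L$. A positive answer comes with some $g\in\G(L)$ dividing
$w/v$, and $u$ is then replaced by $\lcm(u,vg)$. At the end, the test must say
correctly whether $w\in J$, whichever generators were supplied.

\begin{Lemma}\label{lem:test}
If $J$ has a test whose total cost is always at most $C$, then $\reg J\le C+1$.
\end{Lemma}
\begin{proof}
At a given position, let $N$ be the sum of the ideals $vL$ that received a
negative answer, and let $\rho$ be the total cost of those questions. Let
$\gamma$ be the largest possible cost of the remaining questions. The monomials
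consistent with the answers are the multiples of $u$ outside $N$. We prove, by
induction from the leaves, that $J'=(J+N):u$ satisfies $\reg J'\le1+\rho+\gamma$.
At the root this is the assertion. If no monomial is consistent, then $J'=S$.

At a leaf, $J'=S$ or $J'=N:u$. Since $(vL):u=L:(u/v)$, Lemma~\ref{lem:had}(a),(b)
gives $\reg S/(N:u)\le\rho$.

Otherwise let $(v,L)$ be the next question and put $L'=(vL):u$, so that
$\reg L'\le\reg L$. The ideal $J'+L'$ belongs to the position after a negative
answer. For $h\in\G(L')$ we have $uh=\lcm(u,vg)$ with $g\in\G(L)$, so $J':h$
belongs to a position after a positive answer. Apply Lemma~\ref{lem:had}(c) to
$J'$ and $L'$.
\end{proof}

The test in the next proof adapts the sunflower and crown reductions for the
hitting set problem \cite{AK}.

\begin{Theorem}\label{thm:upper}
Let $I$ be a squarefree monomial ideal with $\omega(I)=d\ge2$. Then, for all
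$k\ge1$,
\[
\reg I^{(k)}\le(\reg I+1)(dk)^{d-1}.
\]
\end{Theorem}
\begin{proof}
We describe a test for $I^{(k)}$. Write $w={\bf x^a}$.

\textbf{Stage 1.} We grow a tree whose nodes carry subsets $Y\subseteq[n]$. The
root carries $\emptyset$, and nodes with $|Y|=d-1$ are \emph{terminal}. At a
non-terminal node $Y$, start with $v=1$ and ask whether $w/v\in I:x_Y$. After a
positive answer $g$, replace $v$ by $vg$ and repeat. If $k$ positive answers are
received, stop and call $Y$ \emph{full}. If a negative answer comes first, stop
and give $Y$ a child $Y'=Y\cup\{z\}$ for each $z\in\supp(v)$. Put $z(Y')=z$ and
$c(Y')=\deg_{x_z}v$. Let $u_1$ be the known divisor at the end of this stage.

\textbf{Stage 2.} For a terminal node $Y$ let $Q_Y=\{i:x_ix_Y\in\G(I)\}$. Call a
monomial $f$ \emph{matchable} if its variables, counted with multiplicity, can be
assigned to terminal nodes so that $Y$ receives at most $c(Y)$ of them, all
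indexed by $Q_Y$. Start with $f=1$. Ask whether $w/(u_1f)$ lies in the ideal
generated by the variables $x$ for which $xf$ is matchable. After a positive
answer $x$, replace $f$ by $xf$ and repeat. Stop at a negative answer, or when
there is no such variable. The test declares that $w\in I^{(k)}$ if and only if
$u=u_1f\in I^{(k)}$.

\textbf{Cost.} The numbers $c(Y')$ of the children of a node add up to at most
$d(k-1)$. So there are at most $2(dk)^{d-2}$ non-terminal nodes, and each costs
at most $k\reg I$. Stage 2 costs at most $(d(k-1))^{d-1}+1\le(dk)^{d-1}-1$.
Hence Lemma~\ref{lem:test} gives the stated bound, provided the test is correct.

\textbf{Correctness.} Given a cover $T$ with $u(T)<k$, we must find a cover $T'$
with $w(T')<k$. Put $r(Z)=\sum_{Q_Y\cap Z\ne\emptyset}c(Y)$, the sum being over
terminal nodes. By Hall's theorem, a monomial $f'$ is matchable if and only if
$f'(Z)\le r(Z)$ for all $Z\subseteq[n]$. Since $r$ is submodular, there is a
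largest $Z$ with $f(Z)=r(Z)$. By the stopping rule, $a_i=\deg_{x_i}u$ for
$i\notin Z$. In an assignment of $f$, every $Y$ with $Q_Y\cap Z\ne\emptyset$
receives exactly $c(Y)$ variables, all indexed by $Z$.

Let $E=\{i:a_i=\deg_{x_i}u_1\}$, and note that $f(E)=0$. Let $\mathcal Y$ be the
set of terminal nodes with $Y\cap T=\emptyset$, $Q_Y\cap Z\neq\emptyset$ and
$a_{z(Y)}=c(Y)$. Define
\[
T'=(T\setminus Z)\cup(T\cap E)\cup\{z(Y):Y\in\mathcal Y\}\cup\{i:a_i=0\}.
\]
For $Y\in\mathcal Y$ we have $Q_Y\subseteq T$, since $T$ is a cover. Hence
$\sum_{Y\in\mathcal Y}c(Y)\le f(T\cap Z)\le u((T\cap Z)\setminus E)$, and so
$w(T')\le u(T)<k$.

It remains to see that $T'$ meets the support of each $g\in\G(I)$. We may assume
that $g$ divides $w$. Suppose that a node $Y\subseteq\supp(g)$ is neither full
nor terminal. Then $w/v\notin I:x_Y$, so some $z\in\supp(g)\setminus Y$ has
$\deg_{x_z}v=a_z>0$. This gives a child $Y'=Y\cup\{z\}$ with $z\in E$ and
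$a_z=c(Y')$. Descending from the root in this way, we reach a full or terminal
node $Y\subseteq\supp(g)\cap E$.

If $T$ meets $Y$, then so does $T'$. Otherwise $T$ is a cover of $I:x_Y$, and $Y$
is not full because $u(T)<k$. So $Y$ is terminal and $g=x_ix_Y$ with
$i\in Q_Y\subseteq T$. If $i\notin Z$, then $i\in T'$. If $i\in Z$, then
$Y\in\mathcal Y$ and $z(Y)\in T'$.
\end{proof}

\section{Ideals with linear resolution in small degrees}\label{sec2}

In this section we prove the positive statements of Theorem~\ref{main1}.

Let $L$ be a quadratic monomial ideal and let $W$ be a set of variables. Let
$L_W$ be generated by the elements of $\G(L)$ in the variables $W$. We call
$x\in W$ \emph{dominant} for $L$ on $W$ if $xy\in L$ or $xz\in L$ for every
$yz\in\G(L_W)$.

\begin{Lemma}\label{lem:dom}
$L$ has a linear resolution if and only if every nonempty $W$ contains a dominant
variable.
\end{Lemma}
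\begin{proof}
If $x$ is dominant on $W$, then $L_W:x$ is generated by variables. The inequality
$\reg L_W\le\max\{\reg(L_W:x)+1,\reg(L_W,x)\}$ and induction on $|W|$ give one
implication.

Conversely, let $L$ have a linear resolution. If $x^2\in L_W$, then $x$ is
dominant, by (F1) and (F2) applied to the divisors of $x^2yz$. Otherwise $L_W$ is
the edge ideal of a graph on $W$ whose complement is chordal, by Fr\"oberg's
theorem. A simplicial vertex of the complement is dominant.
\end{proof}

Let $I$ be a quadratic monomial ideal with linear resolution. For a monomial $w$,
let $\Gamma(w)$ be the graph having $\deg_xw$ vertices labelled $x$ for each
variable $x$. Two distinct vertices are adjacent if the product of their labels
is in $I$. Thus $w\in I^j$ if and only if $\Gamma(w)$ has a matching with $j$
edges. Lemma~\ref{lem:dom} gives the following property.
\begin{enumerate}
\item[(D)] Every nonempty induced subgraph $H$ of $\Gamma(w)$ has a vertex $s$
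that is adjacent to an end of each edge of $H$ not containing $s$. In particular,
any two disjoint edges are joined by an edge.
\end{enumerate}

For edge ideals the next lemma is due to Banerjee \cite{Ba}.

\begin{Lemma}\label{lem:colon}
For $u\in\G(I^j)$, the ideal $L=I^{j+1}:u$ has a $2$-linear resolution.
\end{Lemma}
\begin{proof}
Fix a perfect matching $M$ of $\Gamma(u)$. By Berge's theorem, $uv\in I^{j+1}$ if
and only if $\Gamma(uv)$ has an $M$-augmenting path. So $L$ is generated in
degree two.

Let $L_W\ne0$. In $\Gamma(u\prod_{x\in W}x^3)$, let $H$ be the subgraph induced
on the union of all $M$-augmenting paths, and let $V$ be the set of its vertices
covered by $M$. Choose $s$ as in (D). Since $s$ lies on an augmenting path, this
path has an end $x$ such that $(V\cup\{x\})\setminus\{s\}$ has a perfect matching
$M'$. Here $x=s$ if $s\notin V$. We show that the label of $x$ is dominant for
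$L$ on $W$.

A generator of $L_W$ is the product of the labels of two vertices
$y,z\notin V\cup\{x\}$ of $H$ such that $V\cup\{y,z\}$ has a perfect matching
$M''$. It suffices to find a perfect matching of $V\cup\{x,y\}$ or of
$V\cup\{x,z\}$. The symmetric difference of $M'$ and $M''$ has a component that
is either a path from $x$ to one of $y,z$, or a path from $y$ to $z$ avoiding
$s$. In the first case, switch $M''$ along the path. In the second case, $s$ is
adjacent to $y$ or to the next vertex of the path. This gives an $M'$-augmenting
path from $s$ to $y$ or $z$, and we switch $M'$ along it.
\end{proof}

\begin{Lemma}\label{lem:one}
Let $u\in\G(I^j)$ divide a monomial $w\in I^{(k)}\setminus I^{j+1}$. Then there
is $u'\in I^{(k)}$ with $u\mid u'\mid w$ and $\deg u'\le\deg u+1$.
\end{Lemma}
\begin{proof}
A perfect matching $M$ of $\Gamma(u)$ is a maximum matching of $H=\Gamma(w)$. The
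Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP} provides a set of vertices $U$
with two properties. First, every nonempty $X\subseteq U$ has neighbours in more
than $|X|$ components of $H-U$. Second, $M$ matches $U$ into distinct components
of $H-U$, and its edges inside a component miss at most one vertex of that
component. By (D), $H-U$ consists of a set $F$ of isolated vertices and at most
one further component $C$, possibly empty.

If $M$ matches $U$ into $F$, add to $\Gamma(u)$ the vertex of $C$ missed by $M$,
if there is one. Otherwise exactly one vertex of $U$ is matched into $C$, and $M$
covers $C$. By Hall's theorem $U$ can be matched into $F$, so an augmenting path
produces such a matching using only one new vertex of $F$. Add that vertex to
$\Gamma(u)$. In both cases we obtain $u'$ with $u\mid u'\mid w$,
$\deg u'\le\deg u+1$ and $u'\in c\,I^{|U|}$, where $c$ is the product of the
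labels of $C$.

Let $P\in\Ass(I)$. It suffices to show that $c\in I(P)^{k-|U|}$ when $k>|U|$.
Call a vertex \emph{marked} if its label lies in $I(P)$.

\textbf{Case 1.} Every edge of $C$ has a marked end. Then $U$ and the marked
vertices of $C$ form a vertex cover of $H$. If $v\mid w$ and $\deg v<k$, then
$w/v\in I(P')$ for all $P'\in\Ass(I)$, so $w/v\in I$. Hence every vertex cover of
$H$ has at least $k$ vertices, and $C$ has at least $k-|U|$ marked vertices.

\textbf{Case 2.} Some edge of $C$ has unmarked ends, with labels $p,q$. Suppose
that a vertex of $F$ with label $x$ is marked. Then $xf\in I$ for a variable
$f\notin P$, while $fp,fq\notin I$. By (D) for $\Gamma(xfpq)$ we get $xp\in I$ or
$xq\in I$. This is impossible, since there are no edges between $F$ and $C$. So
$F$ has no marked vertex. As $w\in I(P)^k$, there are $k$ disjoint subsets of
$H$, each an edge or a marked vertex. At least $k-|U|$ of them avoid $U$, and
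these lie in $C$.
\end{proof}

The squarefree case of the next theorem is \cite[Theorem 1.1]{AN1}, where it is
proved by a topological method.

\begin{Theorem}\label{thm:quad}
If $I$ is a quadratic monomial ideal with linear resolution, then
$\reg I^{(k)}=2k$ for all $k\ge1$.
\end{Theorem}
\begin{proof}
Put $J_j=I^{(k)}+I^j$, so that $J_1=I$ and $J_k=I^{(k)}$. We show that
$\reg J_j\le2j$ by induction on $j$. For $u\in\G(I^j)$, Lemma~\ref{lem:one} shows
that $J_{j+1}:u$ is either $S$, or the sum of $I^{j+1}:u$ and an ideal generated
by variables. By Lemmas~\ref{lem:colon} and~\ref{lem:had}(b), its regularity is
at most $2$. Lemma~\ref{lem:had}(c) with $L=I^j$ now gives
$\reg J_{j+1}\le\max\{\reg J_j,2j+2\}$.

If $I$ is squarefree, the lower bound is (F3). Otherwise let $x^2\in I$. Then $x$
is dominant, so $P=I:x$ is an associated prime. Moreover $x\notin I(P)$, since
$xf\in I$ forces $f\in P$. Hence $x^{2k-1}\notin I(P)^k$, and
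$x^{2k}\in\G(I^{(k)})$.
\end{proof}

\begin{Theorem}\label{thm:third}
If $I$ is an edge ideal with linear resolution, then $I^{(3)}$ is componentwise
linear.
\end{Theorem}
\begin{proof}
By \cite[Theorem 1.2]{AN1}, the components of $I^{(k)}$ of degree at most $k+1$
or at least $2k$ are zero or have linear resolutions. So it suffices to show that
$\reg J\le5$, where $J$ is generated by the elements of $I^{(3)}$ of degree at
most $5$.

The graph of $I$ is perfect, so its symbolic Rees algebra is generated by the
cliques, a clique of size $q+1$ having order $q$ \cite[Corollary 3.3]{Vil}. Thus
$J$ is generated by the $4$-cliques and the products of a triangle and an edge.
It lies in the ideal $T$ of all triangles, which is the component of $I^{(2)}$ of
degree $3$. Hence $\reg T\le3$. By Lemma~\ref{lem:had}(c), it suffices to prove
that $\reg(J:t)\le2$ for each triangle $t$.

For a variable $v\mid t$, let $N(v)$ be the set of its neighbours and $N'(v)$ the
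set of common neighbours of the other two variables of $t$. Then $J:t$ is the sum
of an ideal generated by variables and
\[
L=I+(yz:\ y\in N(v),\ z\in N'(v),\ v\mid t).
\]
We apply Lemma~\ref{lem:dom} to $L$. Given $W$, let $V$ be the set of $v\mid t$
with $N'(v)\cap W\ne\emptyset$, and let $s$ be dominant for $I$ on $W\cup V$.

If $s\in V$, then every generator of $L_W$ involves a variable of $N(s)$. So any
element of $N'(s)\cap W$ is dominant for $L$. If $s\in W$, consider $yz\in L_W$
with $y\in N(v)$ and $z\in N'(v)$. Then $v\in V$, so $sy\in I$ or $sv\in I$. In
the latter case $sz\in L$. Hence $s$ is dominant for $L$.
\end{proof}

\begin{Theorem}\label{thm:32}
If $I$ is a squarefree monomial ideal with $3$-linear resolution, then
$\reg I^{(2)}=6$.
\end{Theorem}
\begin{proof}
By (F3) we need only show that $\reg S/I^{(2)}\le5$. Let $\Delta$ be the
Stanley--Reisner complex of $I$. For ${\bf a}\in\ZZ_{\ge0}^n$, let
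$\Delta_{\bf a}$ be generated by the facets $G$ of $\Delta$ with
$\sum_{j\notin G}a_j\le1$. By Takayama's formula, in the form given in
\cite{MNPTV}, $\reg S/I^{(2)}$ is the maximum of $|{\bf a}|+i$ over all $\bf a$
and $i$ such that $\widetilde H_{i-1}(\Lambda;K)\ne0$, where
$\Lambda=\lk_{\Delta_{\bf a}}F$ for a face $F$ disjoint from $A=\supp({\bf a})$.
By Hochster's formula, $i\le\reg K[\Delta_{\bf a}]$. If some $a_j\ge2$, then
$\Lambda$ is a cone. So $|{\bf a}|=|A|$.

\textbf{Case 1.} $|A|\le1$. Then $\Delta_{\bf a}=\Delta$ and $i\le2$.

\textbf{Case 2.} $A=\{p,q\}$. The ideal of $\Delta_{\bf a}$ is
$J=(I:x_p)\cap(I:x_q)$. Let $I_0\subseteq I_1$ be the intersections of $I$ and
$I:x_p$ with $K[x_j:j\ne p]$. Then $M_p=(I:x_p)/I$ is the module $I_1/I_0$, and
$I/I_0S\cong(I_1/I_0)\otimes_KK[x_p](-1)$. Since $\reg I=3$ and $\reg I_0\le3$,
we get $\reg M_p\le2$. The same holds for $q$. As $J/I=M_p\circ M_q$,
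Lemma~\ref{lem:had} gives $\reg J\le4$. Hence $i\le3$.

\textbf{Case 3.} $|A|\ge3$. For $\sigma$ disjoint from $A\cup F$, put
$\Lambda_\sigma=\{B\subseteq A:\sigma\cup B\in\Lambda\}$. If
$F\cup\sigma\cup A\in\Delta$, this is a simplex. Otherwise it is generated by the
sets $A\setminus\{j\}$ with $F\cup\sigma\cup(A\setminus\{j\})\in\Delta$. So it is
void, a cone, or the boundary $\partial A$. Let $\Sigma$ be the set of those
$\sigma$ with $\Lambda_\sigma=\partial A$.

Filter the augmented chain complex of $\Lambda$ by $|\sigma|$. The graded pieces
are sums of shifted chain complexes of the $\Lambda_\sigma$, so
$\Sigma\neq\emptyset$. For $\sigma\in\Sigma$, a minimal nonface of $\Delta$ inside
$F\cup\sigma\cup A$ must contain $A$. Therefore $|A|=3$ and $x_A\in\G(I)$.

By (F2), $Q=(\G(I)\setminus\{x_A\}):x_A$ is generated by variables. For each such
variable $x$ there is $j\in A$ with $xx_A/x_j\in I$. It follows that
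$\sigma\in\Sigma$ if and only if $x_{F\cup\sigma}\notin Q$. So $\Sigma$ is a
simplex. The filtration shows that the inclusion $\Sigma*\partial A\subseteq\Lambda$
is an isomorphism in homology. Hence $\Sigma=\{\emptyset\}$ and $i=2$.

In all cases $|{\bf a}|+i\le5$.
\end{proof}

\section{Ideals with linear powers and large symbolic regularity}\label{sec3}

Here we construct the counterexamples to the regularity equality. To verify that
an ordering of the generators has linear quotients, we show the following: if $v$
precedes $u$, then $v:u$ contains a variable $x$ such that $xu$ is a multiple of
a generator preceding $u$.

\begin{Proposition}\label{prop:nonsq}
For every $s\ge1$ there is a cubic monomial ideal $I$, all of whose powers have
linear quotients, such that $\omega(I^{(k)})\ge s$ for all $k\ge2$.
\end{Proposition}
\begin{proof}
Let $L_0$ be the edge ideal of the graph consisting of a clique on
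$p_1,p_2,p_3,z_1,\dots,z_s$ and the edges $x_iz_i$. Put
\[
L=L_0+y(z_1,\dots,z_s),\qquad g=p_1p_2p_3,\qquad I=(g)+yL.
\]
Both $L_0$ and $L$ are edge ideals of split graphs, so (F4) applies to them.
Since $g\cdot y^2z_i=(yp_1p_2)(yp_3z_i)$, we have
\[
I^k=y^kL^k+\sum_{t=1}^kg^ty^{k-t}L_0^{k-t}.
\]
List these summands by increasing $t$, each in a linear quotients order. If $u$
is in the summand $t\ge1$ and $v$ is in an earlier one, then $y$ divides $v:u$,
and $yu/p_3$ is in the summand $t-1$. So $I^k$ has linear quotients.

We have $I:y=L$ and $(I,y)=(g,y)$. Hence $\Ass(I)$ contains the minimal primes of
$L$, and its other members are among the primes $(y,p_j)$. The minimal primes of
$L$ are $Q_j=(p_l:l\ne j)+(z_1,\dots,z_s)$ and
$P_i=(y,p_1,p_2,p_3,x_i)+(z_l:l\ne i)$. At $(y,p_j)$ and at $Q_j$ the
localization of $I$ is the prime itself, while $I(P_i)=(g)+yP_i$. It follows that
$w=yg^{k-1}x_1\cdots x_s\in I^{(k)}$ and that $w/x_i\notin I(P_i)^k$. So a minimal
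generator of $I^{(k)}$ dividing $w$ is a multiple of $x_1\cdots x_s$.
\end{proof}

The next ideal is a modification of the cover ideals studied in \cite{DHNT}.

\begin{Proposition}\label{prop:quartic}
Let $g=y_1y_2y_3$, $h_i=(g/y_i)a_ib_i$ and $I=(ga_1,ga_2,ga_3,h_1,h_2,h_3)$. All
powers of $I$ have linear quotients, and $\omega(I^{(2)})\ge9$.
\end{Proposition}
\begin{proof}
The ideal $I^k$ is the sum of the ideals
$h_1^{t_1}h_2^{t_2}h_3^{t_3}\,g^{k-|{\bf t}|}(a_1,a_2,a_3)^{k-|{\bf t}|}$. List
them by increasing $|{\bf t}|$, each in lexicographic order. Let $u$ belong to
${\bf t}$, and let $v$ belong to an earlier ${\bf t}'$. Then $t_i'<t_i$ for some
$i$. Since $\deg_{y_i}u=k-t_i$, the variable $y_i$ divides $v:u$, and $y_iu/b_i$
is an earlier generator.

The ideal $I$ has height two and lies in all the primes $(y_i,a_i)$ and
$(y_i,b_i)$. So the product of the nine variables is in $\G(I^{(2)})$.
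\end{proof}

\begin{Proposition}\label{prop:pent}
With indices modulo $5$, let $t_i=y_iy_{i+1}y_{i+3}$ and $h_i=x_iy_{i+2}y_{i+4}$.
Let $I$ be generated by these ten monomials. All powers of $I$ have linear
quotients, and $\omega(I^{(k)})\ge3k+\lfloor k/3\rfloor$ for all $k\ge1$.
\end{Proposition}
\begin{proof}
Put $P_i=(x_i,y_i,y_{i+1})$. The monomial $t_i$ has degree two in the variables
of $P_i$, and every other generator has degree one in them. Hence
$u=\prod h_i^{\alpha_i}t_i^{\gamma_i}\in\G(I^k)$ satisfies
\begin{equation}\label{eq:pent}
\deg_{x_i}u=\alpha_i,\qquad\deg_{y_i}u+\deg_{y_{i+1}}u=k+\gamma_i-\alpha_i.
\end{equation}
We also have $y_ih_i/x_i=t_{i-1}$, $y_{i+1}h_i/x_i=t_{i+1}$ and
$h_it_i=x_iy_0\cdots y_4$.

The ideal $T=(t_0,t_2,t_4,t_1,t_3)$ has linear quotients in this order. All
powers of a squarefree ideal of degree $n-2$ in $n$ variables with linear
resolution have linear quotients \cite{FM2}, and this applies to $T$. Order
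$\G(I^k)$ by increasing $|\alpha|$, then by decreasing lexicographic order on
$\alpha$, and then by a linear quotients order of $T^{k-|\alpha|}$.

Let $v$ precede $u$ and have exponents $\alpha'\ne\alpha$. Then
$\alpha_i'<\alpha_i$ for some $i$. If $\gamma_i=0$ for one such $i$, then by
\eqref{eq:pent} one of $y_i,y_{i+1}$ divides $v:u$. Substituting it for $x_i$
gives an earlier generator. Otherwise, for each such $i$, the factorization of
$u$ contains $h_it_i$. So $zu/x_i\in\G(I^k)$ for every variable $z$. If
$|\alpha'|<|\alpha|$, take for $z$ a variable $y_j$ dividing $v:u$. If
$|\alpha'|=|\alpha|$, take $z=x_j$, where $j$ is the first index with
$\alpha_j'\ne\alpha_j$; then $j<i$. In both cases $zu/x_i$ precedes $u$.

Each variable divides at most two of the five $h_i$, so $I$ has height three.
Hence the product $w$ of all ten variables is in $I^{(3)}$. With
$q=\lfloor k/3\rfloor$, the monomial $w^qh_0^{k-3q}\in I^{(k)}$ has degree exactly
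$k$ in the variables of each $P_i$. Every variable lies in some $P_i$, so this
monomial is a minimal generator.
\end{proof}

Our last construction is inspired by the $\tau$-critical hypergraphs of large
order in \cite{GLT}. Let $e\ge2$, and let $V$ be the disjoint union of nonempty
\emph{parts} $V_1,\dots,V_e$. An $e$-subset of $V$ is a \emph{transversal} if it
meets every part. We call the other $e$-subsets \emph{ordinary}. Take variables
$y_z$ for $z\in V$ and $x_T$ for each transversal $T$, and set
\[
J=(y_A:A\text{ ordinary})+(x_Ty_T:T\text{ transversal}).
\]

\begin{Lemma}\label{lem:fibre}
For $\beta\in\ZZ_{\ge0}^V$, the ideal $N=(J^k:{\bf y}^\beta)\cap K[x_T:T]$ is
zero, the unit ideal, or polymatroidal.
\end{Lemma}
\begin{proof}
A \emph{packing} is a list of $k$ subsets of $V$ of size $e$, called its members,
in which each $z$ occurs at most $\beta_z$ times. We say that $z$ is \emph{spare}
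if it occurs fewer times. The ideal $N$ is generated by the monomials
$\prod x_T$, the product being over the transversal members of a packing. We may
assume that $N$ has a minimal generator of degree $t\ge2$, and we fix a packing
that gives it. We write $A+z$ for $A\cup\{z\}$ and $A-z$ for $A\setminus\{z\}$.

Call $A$ \emph{exceptional} for a transversal $T$ if $A\setminus T$ consists of
two elements of one part, and $A$ has no other element in that part. Each of the
following moves removes a transversal member and creates none. So none of them
applies to our packing.
\begin{enumerate}
\item[(i)] $T$ is a transversal member and $z\notin T$ is spare. Substitute $z$
for an element of $T$ from another part.
\item[(ii)] $T$ is a transversal member, and $A$ is a member with
$|A\setminus T|\ge2$ that is not exceptional for $T$. Choose $a\in A\setminus T$
so that $A-a$ still has two elements in one part, or arbitrarily if $A$ is a
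transversal. Exchange $a$ with an element of $T\setminus A$ from another part.
Both sets become ordinary.
\item[(iii)] $R+z$ and $R+z'$ are distinct transversal members with
$z,z'\in V_p$, and $A$ is a member with $A\setminus R=\{a,a'\}$ disjoint from
$V_p$. Replace the three sets by $R+a$, $R+a'$ and $A-a-a'+z+z'$.
\end{enumerate}

Suppose first that all transversal members equal $T$ and that no member is
exceptional for $T$. By (i) and (ii), $\beta(V\setminus T)=k-t$. So every packing
has at least $t$ members equal to $T$, and $N=(x_T^t)$.

In the remaining cases we find a set $R$, having one element in each part except
one part $V_p$, with the following property. Give weight $0$ to the elements of
$R$, weight $1$ to those of $V_p$, and weight $2$ to all others. The sets $R+z$
with $z\in V_p$ have weight $1$, and all other $e$-sets have weight at least $2$.
The property is:
\begin{enumerate}
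\item[$(*)$] all transversal members contain $R$, all ordinary members have
weight $2$, and all spare elements lie in $R$.
\end{enumerate}

\textbf{Case 1.} There are distinct transversal members $T,T'$. By (ii), any two
transversal members differ in at most one part. So $T=R+z$ and $T'=R+z'$, and all
transversal members contain $R$. By (i), all spare elements lie in $R$. Let $A$
be an ordinary member of weight at least $3$.

If $|A\setminus R|\ge3$, then by (ii) $A$ is exceptional for both $T$ and $T'$.
This forces $z,z'\in A$. Then $z'\in A\setminus T$ and $z\in A\cap T$ lie in the
same part, a contradiction. Otherwise $A\setminus R=\{a,a'\}$ with $a\notin V_p$,
and by symmetry we may assume that $a'\ne z$. By (ii), $A$ is exceptional for
$T$. So $a'\notin V_p$, and (iii) applies, again a contradiction. This proves
$(*)$.

\textbf{Case 2.} All transversal members equal $T$, and some member $B$ is
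exceptional for $T$. Let $z'\in(B\setminus T)\cap V_p$ and write $T=R+z$ with
$z\in V_p$. Exchange $z$ and $z'$ between one copy of $T$ and $B$. The new packing
contains $T$, $T'=R+z'$, and the member $B-z'+z$ of weight $2$. If it violated
$(*)$, the argument of Case 1 would give a move not involving $B-z'+z$. Perform
this move, and undo the exchange if $T'$ survives. The resulting packing has a
monomial properly dividing $x_T^t$, which is impossible. So the new packing
satisfies $(*)$.

By $(*)$, the total weight of $\beta$ is $2k-t$. Hence every packing has at least
$t$ members of the form $R+z$ with $z\in V_p$, and a packing with exactly $t$
transversal members satisfies $(*)$. In any packing, the number $c_z$ of members
equal to $R+z$ satisfies
\[
\ell_z\le c_z\le\beta_z,\qquad\text{where }\ \ell_z=\max\{0,\,k-\beta(V\setminus(R+z))\}.
\]
Our packing shows that $\sum\ell_z\le t$. So $N$ is contained in the ideal $N'$
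generated by the monomials $\prod_{z\in V_p}x_{R+z}^{c_z}$ with
$\ell_z\le c_z\le\beta_z$ and $\sum c_z=t$. The ideal $N'$ is polymatroidal.

To prove that $N=N'$, take a packing satisfying $(*)$ with $c_z>\ell_z$ and
$c_{z'}<\beta_{z'}$, where $z\ne z'$. It suffices to move one unit from $c_z$ to
$c_{z'}$. By $(*)$, an ordinary member is either $R+a$ with $a\notin V_p$, or it
consists of two elements of $V_p$ and a subset of $R$. Call members of the second
kind \emph{pairs}. Since $z'$ is not spare, some pair contains $z'$. Since
$c_z>\ell_z$, some member has two elements outside $R+z$, and it is a pair
avoiding $z$.

If a pair contains $z'$ but not $z$, exchange $z$ and $z'$ between it and $R+z$.
Otherwise there are pairs meeting $V_p$ in $\{z,z'\}$ and $\{z_1,z_2\}$, with
$z_1,z_2\notin\{z,z'\}$. Change these intersections to $\{z,z_1\}$ and
$\{z,z_2\}$, and change one member $R+z$ to $R+z'$.
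\end{proof}

\begin{Theorem}\label{thm:lower}
Let $d=e+1$, and let $I$ be generated by the squarefree monomials of degree $d$
in $J$. All powers of $I$ have linear quotients. Moreover, for $h=|V|-e+1$ and
all $q\ge1$,
\[
\omega(I^{(qh)})\ge q\,|V_1|\cdots|V_e|.
\]
\end{Theorem}
\begin{proof}
The generators of $I$ are the monomials $y_B$ with $|B|=d$, the monomials
$x_Ty_A$ with $A$ ordinary and $T$ arbitrary, and the monomials $x_Ty_T$.

We claim that every monomial $u\in J^k$ of degree $dk$ with all exponents at most
$k$ lies in $I^k$. We can write $u=v_1\cdots v_k$ with each $v_i\in J$ squarefree.
Choose such a factorization with $\sum(\deg v_i)^2$ minimal. If the degrees are
not all $d$, then, say, $\deg v_1\ge e+2$ and $v_2=y_A$ with $|A|=e$. If $v_1$ has
at least $e+2$ variables $y_z$, move one with $z\notin A$ to $v_2$. Otherwise
$v_1$ stays in $J$ after removing a suitable variable $x_T$, and we move that
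variable. This contradicts minimality and proves the claim.

Group the generators ${\bf y}^\beta{\bf x}^\alpha$ of $I^k$ according to $\beta$,
and list the groups by increasing $|\alpha|$. The generators with $\alpha=0$
generate a power of a squarefree Veronese ideal, if there are any, and we put them
first in a linear quotients order. In any other group, the claim shows that the
monomials ${\bf x}^\alpha$ generate a graded component of the ideal $N$ of
Lemma~\ref{lem:fibre}. This component is polymatroidal, so the group has a linear
quotients order.

Let $u={\bf y}^\beta{\bf x}^\alpha$ with $\alpha\ne0$, and let $v$ lie in an
earlier group. Then some $y_z$ divides $v:u$, and $\beta_z<k$. Write $u$ as a
product of generators of $I$. If a factor $x_Ty_A$ has $z\notin A$, replace its
variable $x_T$ by $y_z$. Otherwise there are factors $x_Ty_A$ and $y_B$ with
$z\in A\setminus B$. Choose $b\in B\setminus A$ and replace them by $y_{A+b}$ and
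$y_{B-b+z}$. In both cases $y_zu/x_T$ is an earlier generator. So $I^k$ has linear
quotients.

A monomial prime containing $I$ omits at most $e$ of the $y_z$. If it omits
exactly $e$, then it contains some $x_T$. So $I$ has height at least $h$, and the
product $w$ of all variables lies in $I^{(h)}$. For each $T$, the prime
$(x_T)+(y_z:z\notin T)$ contains $I$ and has $h$ generators. Hence every divisor
of $w^q$ that lies in $I^{(qh)}$ is a multiple of $\prod_Tx_T^q$.
\end{proof}

In particular, $\limsup_k\reg I^{(k)}/k$ takes arbitrarily large values on
$\LL_3^{\sq}$, although $\reg I^k=3k$ for all $k$.

\section{Componentwise linearity for polymatroidal ideals}\label{sec4}

In this section we prove Theorem~\ref{main3}. Our tool combines the descent
property of M-convex functions \cite{Mu} with the balancing moves of symmetric
shifted ideals \cite{Bi}.

\begin{Lemma}\label{lem:sym}
Let $B$ be the set of bases of a discrete polymatroid on $[n]$, let
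${\bf c}\in\ZZ^n$, and let $C\subseteq\mathbb{R}^n$ be convex and invariant under
permutations of the coordinates. Then the ideal
$({\bf x^a}:{\bf a}\in B,\ {\bf a}-{\bf c}\in C)$ has linear quotients.
\end{Lemma}
\begin{proof}
Choose $\varepsilon_i\in(0,1/2)$ such that $1,\varepsilon_1,\dots,\varepsilon_n$
are linearly independent over $\mathbb{Q}$. Then
$\varphi({\bf a})=\sum(a_i-c_i+\varepsilon_i)^2$ is injective on $\ZZ^n$. Order
the generators by increasing $\varphi$.

Let ${\bf a},{\bf b}\in B$ with $\varphi({\bf b})<\varphi({\bf a})$. We claim that
there are $p,q$ with $b_p>a_p$ such that ${\bf a}'={\bf a}+{\bf e}_p-{\bf e}_q$
lies in $B$ and $\varphi({\bf a}')<\varphi({\bf a})$. The symmetric exchange
theorem \cite{HHD} gives $p,q$ with $b_p>a_p$ and $b_q<a_q$ such that ${\bf a}'$
and ${\bf b}'={\bf b}-{\bf e}_p+{\bf e}_q$ lie in $B$. By convexity,
$\varphi({\bf a}')+\varphi({\bf b}')\le\varphi({\bf a})+\varphi({\bf b})$. If
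$\varphi({\bf a}')>\varphi({\bf a})$, then $\varphi({\bf b}')<\varphi({\bf b})$,
and the claim follows by induction on $\sum|a_i-b_i|$.

The inequality $\varphi({\bf a}')<\varphi({\bf a})$ implies $a_q-c_q>a_p-c_p$. So
${\bf a}'-{\bf c}$ lies on the segment joining ${\bf a}-{\bf c}$ to its image
under the transposition $(p\,q)$. Thus ${\bf a}-{\bf c}\in C$ implies
${\bf a}'-{\bf c}\in C$.
\end{proof}

The next theorem covers the squarefree Veronese ideals and the polymatroidal
ideals in three variables, both treated in \cite{FM}.

\begin{Theorem}\label{thm:strong}
If $I$ is a polymatroidal ideal with the strong exchange property, then $I^{(k)}$
is componentwise linear for all $k\ge1$.
\end{Theorem}
\begin{proof}
Such an ideal is a monomial times an ideal of Veronese type
\cite[Theorem 1.1]{HHV}. By (F3), we may assume that $I$ is generated by the
monomials of degree $d$ dividing ${\bf x^c}$, where all $c_i\ge1$. Put
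$D=|{\bf c}|-d$. The ideal $I^k$ is generated by the monomials of degree $kd$
dividing ${\bf x}^{k{\bf c}}$. Hence
\begin{equation}\label{eq:ver}
{\bf x^a}\in I(P_A)^k\iff\sum_{i\in A}(kc_i-a_i)_+\le kD.
\end{equation}
The prime $P_A$ is associated to $I$ if and only if, for $k=1$, some $\bf a$
violates this inequality while ${\bf a}+{\bf e}_i$ satisfies it for all $i\in A$.
This happens if and only if $|A|\le D+1\le\sum_{i\in A}c_i$. When
$\sum_{i\in A}c_i\le D$, the inequality always holds.

So $I^{(k)}$ is defined by the inequalities \eqref{eq:ver} for all $A$ with
$|A|\le D+1$. This is a convex and symmetric condition on ${\bf a}-k{\bf c}$.
Apply Lemma~\ref{lem:sym} to the set $B$ of all exponent vectors of a given
degree.
\end{proof}

The \emph{points} and \emph{lines} of a matroid are its flats of rank one and
two. A line is \emph{long} if it has at least three points. Consider six points
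$e,a,b,c,d,p$ in rank three, with long lines $eab$ and $ecd$. Up to symmetry, the
remaining long lines are none, or $pac$, or both $pac$ and $pbd$. These three
matroids are $Q_6$, $\mathcal W^3$ and $M(K_4)$, respectively.

\begin{Theorem}\label{thm:rank3}
Let $I$ be the matroidal ideal of a matroid $M$ of rank three. The following are
equivalent.
\begin{enumerate}
\item[(a)] $I^{(k)}$ is componentwise linear for all $k\ge1$.
\item[(b)] $I^{(k)}$ is componentwise linear for some $k\ge26$.
\item[(c)] $M$ has no restriction isomorphic to $Q_6$, $\mathcal W^3$ or $M(K_4)$.
\item[(d)] Any two long lines that have a common point cover all the points.
\end{enumerate}
\end{Theorem}
\begin{proof}
Loops play no role. Adding parallel elements is an expansion in the sense of
\cite{BH}. Expansion commutes with products, intersections and graded components,
and it preserves regularity. So we may assume that $M$ is simple. The minimal
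covers of $I$ are the complements of the lines. Hence a monomial $u$ of degree
$j$ lies in $I^{(k)}$ if and only if
\begin{equation}\label{eq:lines}
u(L)\le m\quad\text{for every line }L,\qquad\text{where }m=j-k.
\end{equation}
The implications (a) $\Rightarrow$ (b) and (c) $\Rightarrow$ (d) are clear.

(d) $\Rightarrow$ (a). Condition \eqref{eq:lines} says that $u(L)\le m$ for the
long lines, and that any two exponents of $u$ add up to at most $m$. The second
requirement is convex and symmetric. By Lemma~\ref{lem:sym}, it suffices to see
that the first one defines the bases of a discrete polymatroid, or the empty set.
If the long lines are pairwise disjoint, the exchange property is immediate.
Otherwise two of them, $L$ and $L'$, meet and cover all points, and there is no
other long line. The first requirement then defines the polymatroidal ideal
$P_{L\setminus L'}^kP_{L'\setminus L}^k\m^{j-2k}$, where $\m=(x_1,\dots,x_n)$, or
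the zero ideal if $j<2k$.

(b) $\Rightarrow$ (c). By (F1) and \eqref{eq:lines}, we may assume that $M$ is one
of the three matroids, and we must show that (b) fails. Suppose that $u$ satisfies
\eqref{eq:lines} and that every point lies on two lines with $u(L)=m$. For
distinct points $i,l$, one of these lines contains $i$ but not $l$. So
$x_iu/x_l\notin I^{(k)}$. By (F2), if $I^{(k)}$ contains a second monomial of
degree $j$, then its component of degree $j$ has no linear resolution. We list
such monomials by their exponents at $(e,a,b,c,d,p)$.

For $Q_6$, write $k=3t+s$ with $2\le s\le t$. Take $u=(s,t,t,t,t,t+s)$, so that
$m=2t+s$. Equality holds on $eab$, $ecd$, $pa$, $pb$, $pc$ and $pd$. A second
monomial is $(s-2,t+1,t+1,t+1,t+1,t+s-2)$.

For $\mathcal W^3$, write $k=5t+s$ with $1\le s\le t$. Take
$u=(t+s,t,2t,t,2t,2t+s)$, so that $m=4t+s$. Equality holds on $eab$, $ecd$,
$pac$, $pb$ and $pd$. The automorphism of $\mathcal W^3$ that permutes $e,a,c$
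cyclically gives a second monomial.

For $M(K_4)$, let $(\alpha,\beta,\gamma)$ be an arrangement of $\lfloor k/2\rfloor$,
$\lfloor k/2\rfloor$ and $k-2\lfloor k/2\rfloor$. Take
$u=(\alpha,\beta,\gamma,\gamma,\beta,\alpha)$, so that $m=k$. Equality holds on
the four long lines, and another arrangement gives a second monomial.
\end{proof}

\begin{Corollary}\label{cor:five}
Conjecture~B holds for all matroidal ideals in at most five variables.
\end{Corollary}
\begin{proof}
Degrees at most two are covered by \cite[Theorem 6.7]{FM}, and degree three by
Theorem~\ref{thm:rank3}. In degrees four and five, the ideal is a monomial times
a squarefree Veronese ideal, and Theorem~\ref{thm:strong} applies.
\end{proof}

The number five is best possible, because $M(K_4)$ has six elements.
Theorems~\ref{thm:strong} and~\ref{thm:rank3} and Corollary~\ref{cor:five}
together prove Theorem~\ref{main3}.

\section{The answer to Question D}\label{sec5}

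Two more families of examples are needed for Theorem~\ref{main1}(c). For $k=2$,
the first one is the example of \cite{AN2}.

\begin{Proposition}\label{prop:notcl}
For every $k\ge2$, there are a matroidal ideal of degree three and a quadratic
monomial ideal with linear resolution whose $k$th symbolic powers are not
componentwise linear.
\end{Proposition}
\begin{proof}
Add $k-2$ points in general position to $M(K_4)$. By \eqref{eq:lines}, the
monomials of degree $k+2$ in the $k$th symbolic power correspond to the sets of
$k+2$ points with no three on a line. Each such set consists of the new points and
one of $abcd$, $ebcp$, $eadp$. By (F2), these three monomials generate an ideal
with no linear resolution.

For the second ideal, put $u=y_1y_2y_5\cdots y_{2k+1}$ and
$v=y_3y_4y_5\cdots y_{2k+1}$. For each minimal cover $N$ of $(u,v)$, take new
variables $f_N$ and $z_N$. Let $I$ be generated by the monomials $y_iy_j$ with
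$i\ne j$, the monomials $f_Ny_i$ with $i\in N$, and the products of $z_N$ with
every variable except $f_N$. A variable $z_N$ is dominant on any set containing
it. A variable $y_i$ is dominant on any set containing it and no $z_N$. So $I$ has
a linear resolution by Lemma~\ref{lem:dom}.

The socle of $S/I$ therefore lies in degree one, and it is zero by inspection. So
every associated prime omits some $f_N$ or some $y_i$. In the first case $I(P)$
contains a variable dividing $u$, and in the second it contains all $y_j$ with
$j\neq i$. Either way $u\in I(P)^k$. Hence $u\in I^{(k)}$, and likewise
$v\in I^{(k)}$.

On the other hand, $I:z_N$ is the associated prime that omits only $f_N$. So a
monomial of degree $2k-1$ in the $y_i$ that lies in $I^{(k)}$ must involve a
variable indexed by $N$, for every $N$. It is therefore $u$ or $v$. By (F1) and
(F2), the component of $I^{(k)}$ of degree $2k-1$ has no linear resolution.
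\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By (F3), multiplying an ideal by a new variable turns an example of degree $d$
into one of degree $d+1$. It keeps the ideal squarefree if it was so, and it
preserves linear quotients of the powers.

Theorem~\ref{main1}(a) follows from Theorem~\ref{thm:quad} and
Proposition~\ref{prop:nonsq}. The positive cases of (b) are
Theorems~\ref{thm:quad} and~\ref{thm:32}. The negative cases come from
Proposition~\ref{prop:pent} for $d,k\ge3$, and from
Proposition~\ref{prop:quartic} for $d\ge4$ and $k=2$.

In (c), the case $(d,k)=(2,2)$ is \cite[Theorem 3.5]{FMR}, and the case $(2,3)$ is
Theorem~\ref{thm:third}. Edge ideals with linear resolution give counterexamples
for all $k\ge4$ by \cite[Proposition 6.4]{AN1}. The remaining counterexamples come
from Proposition~\ref{prop:notcl}. All these ideals are quadratic or matroidal, up
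to a monomial factor, so their powers have linear quotients.

In Theorem~\ref{main2}, unboundedness is Proposition~\ref{prop:nonsq}, and the
upper bound is Theorem~\ref{thm:upper}. For the lower bound, apply
Theorem~\ref{thm:lower} with $e=d-1$, $q=1$ and $|V|=k+e-1$, taking the parts as
equal as possible. Each part then has at least $\lceil k/e\rceil$ elements.
\end{proof}

We have not determined the optimal constant in Theorem~\ref{main2}. In the new
positive cases we prove componentwise linearity of $I^{(k)}$, and we do not claim
that $I^{(k)}$ itself has linear quotients. The following also remains open.

\begin{Question}
Which matroidal ideals of degree at least four, and which non-squarefree
polymatroidal ideals, satisfy Conjecture~B?
\end{Question}

\end{document}
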